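# The Decision Problem for Finite Projective Planes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The first-order theory of finite projective planes is shown to be undecidable. This holds already for $\forall\exists$ sentences, and for the translation planes of any fixed characteristic, whereas the universal theory of finite planes is decidable. It is also shown that no algorithm can tell whether a given identity forces a finite quasifield to be a field.

## 1 Introduction

Let $\Pi$ be a projective plane, viewed as a structure with points, lines, and an incidence relation. The *theory* of a class of planes is the set of first-order sentences which hold in all of its members. Ax [2] proved that the theory of finite fields is decidable. The finite Desarguesian planes are the planes $\mathrm{PG}(2,q)$, so their theory is decidable too. Many questions of finite geometry ask whether a sentence holds in *every* finite plane. Gleason's theorem [5], that a finite plane in which every quadrangle has collinear diagonal points is Desarguesian, is one example. It is natural to ask whether the decision procedure survives when Desargues' theorem is dropped, and we know of no earlier answer.

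More is known when infinite planes are allowed. The theory of all projective planes is undecidable [10], and so is that of Pappian planes [12], while the theory of free planes is decidable [9]. The Pappian planes show that such undecidability need not pass to the finite members of a class. For finite planes, the closest result is the recent embedding theorem of Conant, Freitag, Mubayi, and Terry [4], which yields a decision procedure for universal sentences. We will show that one more block of quantifiers makes the problem undecidable.

Our reduction is from periodic tilings, a standard tool for finite satisfiability [3]. Kuusisto, Meyers, and Virtema [11] used tilings for affine geometries expanded by a unary predicate. Here there is no extra predicate, and the tiling is stored in the incidence relation of a plane of André [1]. We need the following definitions.

A *quasifield* is an abelian group $(Q,+)$ with a multiplication $\circ$ such that $Q\setminus\{0\}$ is a loop with identity $1$, $0\circ a=a\circ 0=0$, and $(a+b)\circ c=a\circ c+b\circ c$. A finite quasifield defines a translation plane $\Pi(Q)$ of order $|Q|$, whose affine lines are $x=c$ and $y=x\circ m+c$ (see [8]).

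An *André quasifield* $A(q,S)$ is given by a prime power $q$ and a set $S\subseteq\mathbb F_q\setminus\{0,1\}$. For $x\in\mathbb F_{q^2}$ put $x^*=x^q$ and $N(x)=xx^*$. Then $A(q,S)$ is the additive group of $\mathbb F_{q^2}$ with
$$x\circ m=\begin{cases}x^*m&\text{if } N(m)\in S,\\ xm&\text{otherwise.}\end{cases}$$
It is a quasifield because $N(x\circ m)=N(x)N(m)$, so for $x\ne0$ the product determines $N(m)$ and then $m$. Its plane is an *André plane* of order $q^2$.

A *domino system* is a triple $D=(T,H,V)$, where $T$ is a finite nonempty set and $H,V\subseteq T\times T$. An $(a,b)$-*tiling* is a map $\tau:\mathbb Z_a\times\mathbb Z_b\to T$ such that $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$. The system is *periodic* if it has an $(a,b)$-tiling for some $a,b\ge1$.

Section 2 treats universal sentences and translates statements about multiplication into statements about incidence. Section 3 adapts the periodic tiling problem to cyclic groups. In Section 4 we prove that the theory of finite planes is undecidable. In Section 5 we prove the undecidability of the question whether an identity forces a finite quasifield to be a field. Section 6 lists the cases which remain open.

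## 2 Relations between Planes and Multiplications

We begin with the decidable fragment. A *partial plane* is a set of points with a family of subsets, called lines, any two of which share at most one point.

**Theorem 1** ([4, Theorem 1.2 and Remark 2.3])**.** *Every finite partial plane embeds in a finite projective plane, with incidence and non-incidence preserved.*

**Corollary 1.** *The set of universal sentences which hold in all finite projective planes is decidable.*

*Proof.* Suppose a universal sentence with $k$ variables fails in a finite plane. Then it fails in an incidence structure with at most $k$ elements in which two points lie on at most one common line. Conversely, such a structure becomes a partial plane when a new point is added to each line, so it embeds in a finite plane by Theorem 1. Hence it suffices to inspect finitely many structures. $\square$

Next we recall the multiplication in Hall's coordinatization [7]. Let $O,X,Y,E$ be four points, no three collinear, and let $R$ be the set of points of $OE$ which are not on $XY$. For $a,m\in R$ define
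$$W=YE\cap Xm,\qquad Z=Ya\cap OW,\qquad a\circ m=XZ\cap OE. \tag{1}$$
Since $m\notin XY$ we have $W\neq Y$, and hence $Y\notin OW$ and $Z\notin XY$. It follows that every join or meet in (1) involves two distinct elements, and that $a\circ m\in R$.

In $\Pi(Q)$ take $O=(0,0)$ and $E=(1,1)$, and let $X,Y$ be the points at infinity of the lines $y=0$ and $x=0$. Identify $a\in Q$ with $(a,a)\in R$. Then $W=(1,m)$ and $Z=(a,a\circ m)$, so (1) recovers the multiplication of $Q$.

**Lemma 1.** *From an $\exists\forall$ sentence $\theta$ in one binary operation $\circ$, one can compute an $\exists\forall$ sentence $\hat\theta$ about planes with the following property. A plane satisfies $\hat\theta$ if and only if it has a quadrangle for which $(R,\circ)$ satisfies $\theta$.*

*Proof.* Quantify existentially over the four points and their six joining lines. Being a quadrangle and belonging to $R$ are then quantifier-free conditions. Restrict the variables of $\theta$ to $R$.

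For each product occurring in $\theta$, introduce variables for the seven elements $Xm$, $W$, $OW$, $Ya$, $Z$, $XZ$, $a\circ m$. Each of them is the unique solution of two incidences with earlier elements. We may therefore quantify over them universally, take these incidences as a hypothesis, and replace each product by its variable. The resulting sentence has the form $\exists\forall$. $\square$

## 3 Tilings with Prime Periods

The undecidable problem from which we start is the following.

**Theorem 2** (Gurevich and Koryakov [6]; see also [3, Section 3.1])**.** *No algorithm decides whether a given domino system is periodic.*

We will place a tiling on a quotient of the multiplicative group of a finite field. Such a quotient is cyclic, so the two periods have to be coprime. This is arranged by allowing rows and columns to be repeated.

**Lemma 2.** *From a domino system $D$ one can compute a domino system $D'$ with the following properties.*

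- *If $D'$ is periodic, then so is $D$.*
- *If $D$ is periodic, then for every $L$ there are distinct primes $a,b>L$ such that $D'$ has an $(a,b)$-tiling.*

*Proof.* Let $D=(T,H,V)$. The tiles of $D'$ are the triples $(t,\varepsilon,\delta)\in T\times\{0,1\}^2$. The pair $(t,\varepsilon,\delta),(t',\varepsilon',\delta')$ is allowed horizontally if $\delta=\delta'$ and
$$\big(\varepsilon'=0\text{ and }(t,t')\in H\big)\quad\text{or}\quad\big(\varepsilon'=1,\ \varepsilon=0,\text{ and }t'=t\big).$$
It is allowed vertically if $\varepsilon=\varepsilon'$ and
$$\big(\delta'=0\text{ and }(t,t')\in V\big)\quad\text{or}\quad\big(\delta'=1,\ \delta=0,\text{ and }t'=t\big).$$

In a tiling of $D'$, the flag $\varepsilon$ is constant on each column and the flag $\delta$ is constant on each row. A column with $\varepsilon=1$ repeats the $T$-entries of the preceding column, which has $\varepsilon=0$. The same is true for rows. Deleting the columns with $\varepsilon=1$ and the rows with $\delta=1$ therefore leaves a nonempty tiling of $D$.

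Conversely, a periodic system $D$ has $(M,M)$-tilings for arbitrarily large $M$. Take $M>L$ so large that the interval $[M,2M]$ contains two primes $a$ and $b$. Repeat $a-M$ of the columns and $b-M$ of the rows once each, and flag the new copies. This gives an $(a,b)$-tiling of $D'$. $\square$

## 4 On the Theory of Finite Planes

We now express periodicity by a sentence about multiplication. Let $D=(T,H,V)$ have $k$ tiles, and name them so that $T=\{k,k+1,\dots,2k-1\}$. The existential variables are $w,\alpha,\beta,m_0$, and $\gamma_t$ for $t\in T$. Let $C_t(x)$, read as "$x$ carries the tile $t$", be the formula
$$w\circ x\ne x\circ w\quad\text{and}\quad w\circ(x\circ\gamma_t)\ne(x\circ\gamma_t)\circ w.$$
The sentence $\theta_D$ states that these variables can be chosen so that the following hold for every $m$.

[A.1] $C_t(m_0)$ holds for some $t\in T$.

[A.2] $C_t(m)$ holds for at most one $t\in T$.

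[A.3] $(m\circ\alpha)\circ\beta=(m\circ\beta)\circ\alpha$.

[A.4] If $C_s(m)$ holds, then $C_t(m\circ\alpha)$ holds for some $t$ with $(s,t)\in H$.

[A.5] If $C_s(m)$ holds, then $C_t(m\circ\beta)$ holds for some $t$ with $(s,t)\in V$.

The quantifiers over tiles are finite conjunctions and disjunctions, so $\theta_D$ is an $\exists\forall$ sentence.

**Lemma 3.** *If a finite set with a binary operation satisfies $\theta_D$, then $D$ is periodic.*

*Proof.* The maps $f(m)=m\circ\alpha$ and $g(m)=m\circ\beta$ commute by [A.3]. As the set is finite, there is an $n\ge1$ with $f^{2n}=f^n$ and $g^{2n}=g^n$. By [A.1], [A.2], [A.4], and [A.5], each element $f^ig^j(m_0)$ with $i,j\ge0$ carries exactly one tile. For $i,j\geq0$ let $\tau(i,j)$ be the tile carried by $f^{n+i}g^{n+j}(m_0)$. It depends only on $i$ and $j$ modulo $n$, and it is an $(n,n)$-tiling by [A.4] and [A.5]. $\square$

**Lemma 4.** *Let $p$ be a prime and let $e>\max(p,6k)$ be a prime. If $D$ has an $(a,b)$-tiling for distinct primes $a,b>e$, then $\theta_D$ holds in some $A(q,S)$ where $q$ is a power of $p$.*

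*Proof.* Let $\tau$ be the tiling, and choose a power $q$ of $p$ with $q\equiv1\pmod{eab}$. The group $\mathbb Z_e\times\mathbb Z_a\times\mathbb Z_b$ is cyclic, so there is a homomorphism $\varphi_0$ from $\mathbb F_q^{\times}$ onto it. The norm is surjective, so $\varphi(x)=\varphi_0(N(x))$ maps $\mathbb F_{q^2}^{\times}$ onto the same group. Put
$$B=\{(2k,i,j),\ (2k+\tau(i,j),i,j)\ :\ i\in\mathbb Z_a,\ j\in\mathbb Z_b\},\qquad S=\varphi_0^{-1}(B).$$
The first coordinate of an element of $B$ is either $2k$ or lies in $[3k,4k-1]$. In particular, $1\notin S$.

There are $q+1$ elements of norm $1$, and at most two of them are in $\mathbb F_q$. Let $w\notin\mathbb F_q$ have norm $1$. Choose the other variables so that
$$\varphi(\alpha)=(0,1,0),\quad\varphi(\beta)=(0,0,1),\quad\varphi(\gamma_t)=(t,0,0),\quad\varphi(m_0)=(2k,0,0).$$
The norms of $w,\alpha,\beta$, and the $\gamma_t$ are outside $S$. Right multiplication by these elements is therefore ordinary field multiplication, which proves [A.3].

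Since $w^*\ne w$, we have $w\circ x\ne x\circ w$ if and only if $x\ne0$ and $\varphi(x)\in B$. Hence $C_t(x)$ holds if and only if $x\neq0$ and both $\varphi(x)$ and $\varphi(x)+(t,0,0)$ are in $B$. Suppose that $\varphi(x)=(c,i,j)\in B$. There are two cases.

**Case 1:** $3k\le c<4k$. Then $4k\le c+t<6k<e$, so $(c+t,i,j)\notin B$ for every $t\in T$.

**Case 2:** $c=2k$. Then $(c+t,i,j)\in B$ if and only if $t=\tau(i,j)$.

Thus $C_t(x)$ holds exactly when $\varphi(x)=(2k,i,j)$ and $t=\tau(i,j)$ for some $i,j$. This gives [A.1] and [A.2]. Multiplication by $\alpha$ increases $i$ by one, and multiplication by $\beta$ increases $j$ by one, so [A.4] and [A.5] hold because $\tau$ is a tiling. $\square$

**Theorem 3.** *Let $p$ be a prime, and let $\mathcal K$ be a class of finite projective planes which contains all the André planes of $p$-power order. Then the set of $\forall\exists$ sentences which hold in all planes of $\mathcal K$ is undecidable.*

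*Proof.* Given $D$, compute $D'$ by Lemma 2 and then $\hat\theta_{D'}$ by Lemma 1. If $D$ is periodic, then by Lemmas 2 and 4 some André plane in $\mathcal K$ satisfies $\hat\theta_{D'}$. If any finite plane satisfies $\hat\theta_{D'}$, then $D'$ is periodic by Lemmas 1 and 3, and hence so is $D$.

Therefore the negation of $\hat\theta_{D'}$, which is equivalent to an $\forall\exists$ sentence, holds throughout $\mathcal K$ if and only if $D$ is not periodic. The result follows from Theorem 2. $\square$

**Corollary 2.** *The theory of finite projective planes is undecidable. So is the theory of finite translation planes of any fixed characteristic.*

For existential sentences, [4] gives an explicit bound on the order of a finite plane in which a satisfiable sentence holds. One alternation destroys every such bound.

**Corollary 3.** *There is no computable function $F$ such that every $\exists\forall$ sentence of length $\ell$ which holds in some finite plane holds in a plane of order at most $F(\ell)$.*

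*Proof.* Such a function would reduce the problem of Theorem 3, for the class of all finite planes, to a finite search. $\square$

## 5 Identities which Force a Field

The theorems of Wedderburn and of Artin and Zorn (see [8]) give identities which force a finite quasifield to be a field. In this section we show that theorems of this kind cannot be recognized by an algorithm. An *identity* is an equation between terms built from variables and $0,1,+,-,\circ$. Neither inequalities nor further constants are now available, so the parameters of Section 4 will be replaced by the integers $2$ and $3$.

Let $Q$ be a finite quasifield. An integer $c$ denotes the element $c\cdot1$, and $cx$ denotes a repeated sum. The distributive law gives $c\circ x=cx$. Hence the integers form a subfield $\mathbb F_p$ of $Q$, and $px=0$ for all $x$. We call $p$ the characteristic of $Q$.

There are no zero divisors in $Q$. A disjunction of equations $u_i=v_i$ is therefore equivalent to the single equation which says that the product of the terms $u_i-v_i$, bracketed from the left, is $0$. We will write identities as disjunctions. Define the term
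$$\bar x=x\circ3-x\circ2,$$
and note that $\bar c=c$ for $c\in\mathbb F_p$. Our first three identities do not depend on the domino system.

[B.1] $x\circ(-1)=-x$.

[B.2] $x'\circ y=y'\circ x$.

[B.3] $(x'\circ y)'\circ z=x'\circ(y'\circ z)$.

Here [B.2] and [B.3] stand for the disjunctions of the $4$ and $16$ equations obtained when each prime symbol, independently, is either erased or replaced by a bar.

**Lemma 5.** *If a finite quasifield satisfies [B.1]–[B.3] and is not a field, then its characteristic is at least $5$, and $\bar x\ne x$ for some $x$.*

*Proof.* If $\bar x=x$ for all $x$, then [B.2] and [B.3] are the commutative and associative laws, and the quasifield is a field. In characteristic $2$ we have $\bar x=x\circ1-x\circ0=x$. In characteristic $3$ we have $\bar x=x\circ0-x\circ(-1)=x$ by [B.1]. $\square$

**Lemma 6.** *Let $p\ge5$ be a prime and let $4,9\in S$. Then $A(p,S)$ is not a field, it satisfies [B.1]–[B.3], and $\bar x=x^*$ for all $x$.*

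*Proof.* We have $x\circ2=2x^*$ and $x\circ3=3x^*$. Hence $\bar x=x^*$, and $x\circ2\ne2\circ x$ for $x\notin\mathbb F_p$. Since $N(-1)=1\notin S$, [B.1] holds. For all $u$ and $v$, one of $u\circ v$ and $\bar u\circ v$ equals the field product $uv$. The bars can thus be placed so that both sides of [B.2] equal $xy$, and so that both sides of [B.3] equal $xyz$. $\square$

Now let $D=(T,H,V)$ have $k$ tiles, named so that $T=\{2,3,\dots,k+1\}$, and let $e$ be the least prime with $e\ge k+2$. Consider the terms
$$w=x-\bar x,\qquad m=(y+\bar y)^e,$$
where the power is a $\circ$-product bracketed from the left. For a positive integer $c$ define the equations
$$P_c:\ \ w\circ(cm)=(cm)\circ w,\qquad\qquad M_c:\ \ w\circ(cm)=-\big((cm)\circ w\big).$$
Let $\Sigma_D$ consist of [B.1]–[B.3] and the following identities.

[B.4] The disjunction of the equations $M_{2^t}$, $t\in T$.

[B.5] For each $(s,t)\in T^2\setminus H$, the disjunction of $P_{2^s}$ and $P_{2^{t}2^{e}}$.

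[B.6] For each $(s,t)\in T^2\setminus V$, the disjunction of $P_{2^s}$ and $P_{2^t3^e}$.

**Lemma 7.** *If a finite quasifield which is not a field satisfies $\Sigma_D$, then $D$ is periodic.*

*Proof.* By Lemma 5 the characteristic is $p\ge5$, and we can fix $x$ with $w\ne0$. Call $u\in\mathbb F_p^{\times}$ *positive* if $w\circ u=u\circ w$, and *negative* if $w\circ u=-(u\circ w)$. No element is both, since $u\circ w\ne0$ and $p$ is odd.

For $y\in\mathbb F_p^{\times}$ we have $m=(2y)^e$, so $m$ ranges over the group $U$ of $e$-th powers in $\mathbb F_p^{\times}$. By [B.4], for each $m\in U$ we can choose a tile $\sigma(m)$ such that $2^{\sigma(m)}m$ is negative.

If $s=\sigma(m)$ and $t=\sigma(2^em)$, then neither $2^sm$ nor $2^t2^em$ is positive. Hence $(s,t)\in H$ by [B.5]. In the same way [B.6] gives $(\sigma(m),\sigma(3^em))\in V$. Thus $\tau(i,j)=\sigma(2^{ei}3^{ej})$ is a $(p-1,p-1)$-tiling. $\square$

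For the converse we need primes modulo which $2$ and $3$ have prescribed power residue symbols. The next lemma is a standard application of Kummer theory and Chebotarev's density theorem [13].

**Lemma 8.** *Let $n>1$ be odd and squarefree, and let $u,v\in\mathbb Z_n$. There are a prime $p\equiv1\pmod n$ and a surjective homomorphism $\varphi:\mathbb F_p^{\times}\to\mathbb Z_n$ with $\varphi(2)=u$ and $\varphi(3)=v$.*

*Proof.* Let $\zeta$ be a primitive $n$-th root of unity, and let $K=\mathbb Q(\zeta)$. Let $\ell$ be a prime divisor of $n$, and let $r$ be a rational number which is not an $\ell$-th power in $\mathbb Q$. Then $X^\ell-r$ is irreducible over $\mathbb Q$ and has both real and nonreal roots, so none of its roots generates a normal extension. Since $K/\mathbb Q$ is abelian, $r$ is not an $\ell$-th power in $K$.

It follows that $2$ and $3$ generate a subgroup isomorphic to $\mathbb Z_n^2$ in $K^{\times}/(K^{\times})^n$. By Kummer theory, the field $L=K(\sqrt[n]2,\sqrt[n]3)$ has an automorphism $g$ over $K$ which multiplies $\sqrt[n]2$ by $\zeta^u$ and $\sqrt[n]3$ by $\zeta^v$.

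The extension $L/\mathbb Q$ is Galois. By Chebotarev's theorem, $g$ is the Frobenius automorphism of an unramified prime $\mathfrak P$ of $L$ above a rational prime $p\nmid 6n$. Since $g$ fixes $\zeta$, we have $p\equiv1\pmod n$. The congruence
$$z^{(p-1)/n}\equiv\zeta^{\varphi(z)}\pmod{\mathfrak P}$$
defines a surjective homomorphism $\varphi:\mathbb F_p^{\times}\to\mathbb Z_n$, and the action of $g$ on the two radicals gives $\varphi(2)=u$ and $\varphi(3)=v$. $\square$

**Lemma 9.** *If $D$ has an $(a,b)$-tiling for distinct primes $a,b>e$, then some finite quasifield which is not a field satisfies $\Sigma_D$.*

*Proof.* Let $\tau$ be the tiling. The number $n=eab$ is odd and squarefree. By Lemma 8 there are a prime $p\equiv 1\pmod n$ and a surjective homomorphism $\varphi:\mathbb F_p^{\times}\to\mathbb Z_e\times\mathbb Z_a\times\mathbb Z_b$ with
$$\varphi(2)=(1,e^{-1},0),\qquad\varphi(3)=(1,0,e^{-1}),$$
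where the inverses are taken modulo $a$ and $b$, respectively.

The group $U$ of $e$-th powers is the unique subgroup of index $e$ in $\mathbb F_p^{\times}$, so it is the kernel of the first coordinate of $\varphi$. Every element of $\mathbb F_p^{\times}$ has a unique expression $2^ru$ with $0\le r<e$ and $u\in U$, and we have $3\in2U$. For $u\in U$ with $\varphi(u)=(0,i,j)$, put $\sigma(u)=\tau(i,j)$. Since $\varphi(2^e)=(0,1,0)$ and $\varphi(3^e)=(0,0,1)$,
$$(\sigma(u),\sigma(2^eu))\in H\quad\text{and}\quad(\sigma(u),\sigma(3^eu))\in V. \tag{2}$$
Define
$$B=2U\cup\{2^{\sigma(u)}u:u\in U\},\qquad S=\{z^2:z\in B\}.$$
As $n$ is odd, $\varphi(-1)=0$, and so $B=-B$. For $z\in\mathbb F_p^{\times}$ we therefore have $N(z)=z^2\in S$ if and only if $z\in B$. Since $1\notin B$ and $2,3\in B$, the quasifield $A(p,S)$ is defined and Lemma 6 applies to it. Moreover, $T\subseteq\{2,\dots,e-1\}$, so for $t\in T$ and $u\in U$,
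$$2^tu\in B\quad\text{if and only if}\quad t=\sigma(u). \tag{3}$$

It remains to verify [B.4]–[B.6]. We have $w=x-x^*$, so $w^*=-w$. Also $y+\bar y\in\mathbb F_p$, so $m\in U\cup\{0\}$. If $w=0$ or $m=0$, then all the equations $P_c$ and $M_c$ hold.

Suppose that $w\ne0$ and $m\in U$, and let $c$ be a product of powers of $2$ and $3$. Then $(cm)\circ w=cmw$. The product $w\circ(cm)$ equals $-cmw$ if $cm\in B$, and equals $cmw$ otherwise. So $M_c$ holds when $cm\in B$, and $P_c$ holds when $cm\notin B$.

Taking $t=\sigma(m)$ proves [B.4]. If both $P_{2^s}$ and $P_{2^t2^e}$ fail, then $s=\sigma(m)$ and $t=\sigma(2^em)$ by (3), and hence $(s,t)\in H$ by (2). This proves [B.5]. The same argument with $3^e$ in place of $2^e$ proves [B.6]. $\square$

**Theorem 4.** *No algorithm decides, given a finite set of identities in three variables, whether every finite quasifield which satisfies them is a field.*

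*Proof.* Given $D$, compute $D'$ and $\Sigma_{D'}$. By Lemmas 2, 7, and 9, the system $D$ is periodic if and only if $\Sigma_{D'}$ holds in some finite quasifield which is not a field. Now apply Theorem 2. $\square$

**Corollary 4.** *No algorithm decides whether a single given identity, in any number of variables, forces a finite quasifield to be a field.*

*Proof.* Write the members of $\Sigma_{D'}$ as $f_i=0$, using disjoint sets of variables. In every quasifield, each $f_i$ vanishes when all its variables are $0$. Hence the identity $\sum_i f_i=0$ is equivalent to $\Sigma_{D'}$. $\square$

## 6 Concluding Remarks and Open Questions

The decidability of finite Desarguesian planes does not extend to all finite planes. Their universal theory is decidable, and their $\forall\exists$ theory is not. Wedderburn-type statements for finite quasifields are undecidable as well. Three cases are not covered by our proofs.

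- Is the existential theory of finite planes decidable? Can one decide whether a given incidence theorem forces a finite plane to be Desarguesian, as in [5]? Our sentences refer to one chosen quadrangle, whereas an incidence theorem has to hold in every position.

- Does Theorem 4 remain true for finite semifields? The André construction gives up one distributive law in order to store an arbitrary set $S$, so a different encoding would be needed.

- Is the theory of planes of prime order decidable? If all such planes are Desarguesian, as is conjectured, then a positive answer follows from [2].
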